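\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\der}{\mathrm{d}}

\begin{document}
\title{Lagrangian spheres and thin monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symplectomorphisms of a Calabi--Yau threefold with thin monodromy can act on its third homology through an arithmetic group.
This holds for four of the seven thin hypergeometric families of Brav--Thomas.
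Their monodromy groups are free, whereas Dehn twists along Lagrangian spheres realize the whole level two congruence subgroup of $\Sp(4,\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Don}, Donaldson asked whether every Lagrangian sphere in a projective manifold is the vanishing cycle of a complex degeneration.
The companion problem is to decide how much of the symplectic mapping class group comes from the monodromy of algebraic families.
This paper concerns the homological form of that problem for Calabi--Yau threefolds.

Let $X$ be a projective Calabi--Yau threefold with a K\"ahler form $\omega$, and let $\Lambda:=H_3(X,\Z)/\mathrm{torsion}$.
We write
$$
G(X,\omega)\subset \Sp(\Lambda)
$$
for the group induced by the symplectomorphisms of $(X,\omega)$.
By Moser's theorem it contains the monodromy group $\Gamma$ of any family of deformations of $X$ over which the class $[\omega]$ is invariant and stays K\"ahler.
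For the quintic, $\Gamma$ already has finite index in $\Sp(\Lambda)$ \cite{Bea}.
Brav and Thomas \cite{BT} discovered that this fails for seven of the fourteen hypergeometric families with $b_3=4$.
Their monodromy groups are \emph{thin}, that is, Zariski dense and of infinite index in $\Sp(4,\Z)$.
The other seven are arithmetic \cite{SV,Sin}.
For the thin families the problem takes the following sharp form.

\begin{Que}\label{Question}
Is the thinness of the monodromy imposed by symplectic topology?
Namely, if the universal family of deformations of $X$ has thin monodromy, must $G(X,\omega)$ be thin?
\end{Que}

We show that the answer is negative.
For $1\le n\le 4$, let $S_n\to\PP^1$ be the rational elliptic surface with exactly three singular fibers, two of which have types $I_n$ and $I_1$.
The fiber products of $S_n$ and $S_m$ described in Section \ref{Threefolds} have crepant resolutions $X_{n,m}(t)$, where $t\in\C\setminus\{0,1\}$.
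These are simply connected projective Calabi--Yau threefolds with $h^{2,1}=1$, and they realize ten of the fourteen hypergeometric local systems.
We denote their monodromy groups by $\Gamma_{n,m}$.
For $m=4$ and $n=4,3,2,1$, they have the Hodge numbers and Picard--Fuchs equations of the mirrors of the complete intersections
$$
\PP^7[2,2,2,2],\quad \PP^6[2,2,3],\quad \PP^5[2,4],\quad \PP(1^5,3)[2,6],
$$
and these four families are thin.

\begin{Thm}[Theorem \ref{MainTheorem}]\label{MainIntro}
Let $X=X_{n,m}(t)$ with $t>0$ small.
There is a non-empty open set of K\"ahler classes on $X$ such that, for every K\"ahler form $\omega$ in one of these classes, $G(X,\omega)$ contains both $\Gamma_{n,m}$ and
$$
\ker\big(\Sp(4,\Z)\to\Sp(4,\Z/2)\big).
$$
In particular $G(X,\omega)$ is arithmetic, and for $m=4$ the monodromy group has infinite index in it.
\end{Thm}

The open set contains rational classes, so $\omega$ may be taken to come from a projective embedding.

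Several differences between symplectic and algebraic monodromy are known.
Corti and Smith \cite{CS} found a Lagrangian sphere in a projective threefold which is not a vanishing cycle.
It is null-homologous, so its Dehn twist acts trivially on homology.
Sheridan--Smith \cite{SS} and Smirnov \cite{Smi} found infinitely generated symplectic Torelli groups for K3 surfaces.
The closest earlier work is that of Mak and Ruddat \cite{MR}.
They lift tropical lines to hundreds of disjoint homologous Lagrangians in the mirror quintic, and deduce that its symplectic mapping class group contains an abelian group of large rank.
The spheres we construct should likewise be mirror to lines, but the threefolds and the method are different.
To our knowledge, $G(X,\omega)$ had not been determined up to finite index for any thin family.

The proof uses two kinds of Lagrangian spheres.
The first kind are fiber products of Lefschetz thimbles, familiar from the work of Smith, Thomas and Yau \cite{STY} on Schoen's threefolds \cite{Sch}.
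In our families they are vanishing cycles and give nothing beyond $\Gamma_{n,m}$.
The second kind are not fibered over an arc in $\PP^1$.
The base is covered by two discs, and over each of them one of the two surfaces carries a circle action.
At a regular level, the symplectic quotient is an open part of the \emph{other} surface, and the singularities of the fiber product have disappeared from it.
We are therefore free to deform the elliptic fibration of the quotient, even though no such deformation of the threefold exists.
This produces new Lagrangian discs in the two quotients, whose lifts glue to a sphere.
The construction of Lagrangians by reduction follows Goldstein \cite{Gol} and Gross \cite{Gro}.

We do not treat the other three thin families, one of which is the mirror quintic, and we do not determine the exact index of $G(X,\omega)$.

\subsection*{Structure of Paper}
Section \ref{Threefolds} constructs the threefolds and identifies their monodromy.
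Section \ref{Spheres} constructs the Lagrangian spheres, computes their intersection numbers, and proves Theorem \ref{MainIntro}.
Section \ref{Discussion} lists some remaining problems.


\section{Hypergeometric fiber products}\label{Threefolds}

Fiber products of rational elliptic surfaces were introduced by Schoen \cite{Sch}.
Their use as models of hypergeometric local systems is well known; see for instance \cite{GvS}.
We need smooth projective models with $b_3=4$, so we give the construction.

\subsection{Rational elliptic surfaces $S_n$}
For $1\le n\le4$ there is a rational elliptic surface $\pi_n:S_n\to\PP^1$ with a section, whose singular fibers are $I_n$ over $0$, $I_1$ over $1$, and a non-reduced fiber $F_n^*$ over $\infty$.
Its Mordell--Weil group is finite \cite{MP}.
In the table, $d_n$ is the sum of the multiplicities of the components of $F_n^*$.
$$
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
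F_n^*&II^*&III^*&IV^*&I_1^*\\
d_n&30&18&12&8\\
s_n&1/6&1/4&1/3&1/2
\end{array}
$$
Let $\alpha$ be the vanishing class of the fiber $I_n$.
Let $\theta_n$ be a relative holomorphic $1$-form which vanishes only over $\infty$.
Classically, after scaling $\theta_n$,
\begin{equation}\label{eq:period}
\int_\alpha\theta_n={}_2F_1(s_n,1-s_n;1;z).
\end{equation}

Let $\alpha'$ be the vanishing class of the fiber $I_1$, transported along the interval $(0,1)$.
The monodromy around $\infty$ has trace $2-n(\alpha\cdot\alpha')^2$.
The traces for $II^*,III^*,IV^*,I_1^*$ are $1,0,-1,-2$, and therefore
\begin{equation}\label{eq:one}
\alpha\cdot\alpha'=\pm1.
\end{equation}

\subsection{Calabi--Yau threefolds $X_{n,m}$}
Let $z$ and $w$ be the base coordinates of $S_n$ and $S_m$.
For $t\in\C\setminus\{0,1\}$ we identify the two bases by $zw=t$ and put
$$
Y=Y_{n,m}(t):=S_n\times_{\PP^1}S_m .
$$
By adjunction $K_Y$ is trivial.
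A point of $Y$ is singular exactly when both of its components are critical points of the elliptic fibrations.
This happens only over $z=0$ and $z=\infty$, where the fibers are $I_n\times F_m^*$ and $F_n^*\times I_m$.

\begin{Prop}\label{Resolution}
The threefolds $Y_{n,m}(t)$ have a simultaneous projective crepant resolution $\rho:X_{n,m}(t)\to Y_{n,m}(t)$, which is an isomorphism over the smooth locus.
The threefold $X=X_{n,m}(t)$ is simply connected, and
$$
h^{1,1}(X)=1+nd_m+md_n,\qquad h^{2,1}(X)=1.
$$
The monodromy of the family acts trivially on $H^2(X,\R)$.
\end{Prop}

\begin{proof}
We describe the resolution over $z=0$; the other fiber is treated in the same way.
Fix a node $p$ of $I_n$ and coordinates at $p$ with $z=xy$.
Along $\{p\}\times C$, where $C\subset F_m^*$ has multiplicity $k$, the threefold has transverse singularities $xy=u^k$.
Their minimal resolution has exceptional divisors $E_{C,i}$ for $0<i<k$, labeled by the order of vanishing of $x$.
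Where $C$ meets a component $C'$ of multiplicity $l$, the local model is the generalized conifold $xy=u^kv^l$.
This is the toric variety of the trapezoid with vertices $(0,0),(k,0),(0,1),(l,1)$, and each triangulation of the trapezoid into unimodular triangles gives a crepant resolution \cite[Section 2.1]{KL}.

Choose integers $a_{C,i}$ for $0\le i\le k$ which are strictly concave in $i$ and vanish for $i=0,k$.
No two components of multiplicity one meet.
We can therefore arrange that no difference $a_{C,i+1}-a_{C,i}$ equals a difference $a_{C',j+1}-a_{C',j}$ for an adjacent component $C'$.
Used as heights over the two rows of each trapezoid, these integers define a regular unimodular triangulation.
The local resolutions glue, and $-\sum a_{C,i}E_{C,i}$ is relatively ample.
The construction is uniform in $t$, so we obtain a simultaneous projective crepant resolution.

The map $X\to\PP^1$ has a section, so $\pi_1(X)$ is generated by loops in the two factors of a smooth fiber.
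The first factor lies in the fiber product of $S_n$ with the zero section of $S_m$.
This is a copy of the simply connected surface $S_n$ in the smooth locus of $Y$.
The same holds for the second factor, and hence $\pi_1(X)=1$.
By Serre duality $h^{0,2}=h^{0,1}=0$.

The fiber of $X$ over $0$ has $nd_m$ components.
Suppose that $F_m^*$, which is a tree of rational curves, has $r$ components.
The preimage of a point of type $xy=u^k$ has Euler number $k$, and that of the origin of $xy=u^kv^l$ has Euler number $k+l$.
Thus the resolved fiber has Euler number
$$
n(r+1)+n\Big(2\sum_C(k_C-1)+r-1\Big)=2nd_m .
$$
(Such local resolutions and counts are studied for all pairs of Kodaira fibers in \cite{BC}.)
The fibers over $z\neq0,\infty$ are irreducible and have Euler number zero, so $\chi(X)=2(nd_m+md_n)$.

The generic fiber is a product $E\times E'$ of elliptic curves over $\C(z)$.
They are not isogenous, since only $E$ has bad reduction at $z=1$.
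Their Mordell--Weil groups are finite, so
$$
\Pic(E\times E')=\Pic(E)\oplus\Pic(E')\oplus\Hom(E,E')
$$
has rank two.
The vertical divisors span a group of rank $1+(nd_m-1)+(md_n-1)$.
This gives $h^{1,1}$, and then $h^{2,1}=h^{1,1}-\chi/2=1$.
The divisors used to span $H^2(X,\R)$ are defined over the whole family, which proves the last assertion.
\end{proof}

\begin{Prop}\label{Thin}
The group $\Gamma_{n,m}$ is the monodromy group of the hypergeometric equation with parameters $(s_n,1-s_n,s_m,1-s_m;1,1,1)$.
For $m=4$ it is free, and it has infinite index in $\Sp(\Lambda)\cong\Sp(4,\Z)$.
\end{Prop}

\begin{proof}
The form $\frac{\der z}{2\pi i z}\wedge\theta_n\wedge\theta_m$ is a holomorphic volume form on $X$.
For small $t$, integrate it over the $3$-torus swept out over $|z|=|t|^{1/2}$ by the vanishing classes of $I_n$ and $I_m$.
By \eqref{eq:period} the result is the Hadamard product
$$
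{}_4F_3(s_n,1-s_n,s_m,1-s_m;1,1,1;t).
$$
Its differential equation is irreducible \cite{BH}, so its analytic continuations span a space of dimension four.
As $b_3(X)=4$, integration identifies $H_3(X,\C)$ with the local system of solutions.

Brav and Thomas \cite{BT} prove that for the parameters $(s,1-s,\frac12,\frac12;1,1,1)$ with $s=\frac16,\frac14,\frac13,\frac12$ the monodromy group is $\Z*\Z$.
A subgroup of finite index in $\Sp(4,\Z)$ contains $\Z^2$, so it is not free.
\end{proof}

\begin{Rem}
Since $h^{2,1}=1$ and the periods vary, the family dominates its component of the moduli stack of polarized Calabi--Yau threefolds.
Allowing all polarized deformations of $X$ therefore enlarges $\Gamma_{n,m}$ only by a finite index.
\end{Rem}


\section{Lagrangian spheres and Dehn twists}\label{Spheres}

We write $\langle\ ,\ \rangle$ for the intersection form on $\Lambda$, and $\Sp(\Lambda)[2]$ for the group of symplectic automorphisms which are congruent to the identity modulo $2$.
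The goal of this section is the following theorem.

\begin{Thm}\label{MainTheorem}
Let $1\le n,m\le4$ and $X=X_{n,m}(t)$, where $t>0$ is small.
There is a non-empty open set of K\"ahler classes on $X$ with the following property.
For every K\"ahler form $\omega$ in one of these classes, $(X,\omega)$ contains five Lagrangian spheres whose Dehn twists generate a subgroup of $\Sp(\Lambda)$ containing $\Sp(\Lambda)[2]$.
Moreover $\Gamma_{n,m}\subset G(X,\omega)$, and this inclusion has infinite index if $m=4$.
\end{Thm}

\subsection{Thimbles and circle actions}\label{Preliminary}
It is convenient to work with closed $2$-forms $\eta$ which \emph{tame} the complex structure $J$, in the sense that $\eta(v,Jv)>0$ for $v\ne0$.
Such forms are symplectic and make up a convex set.
We recall three standard facts about a tame form on an elliptic surface $\pi:S\to\PP^1$.

First, the $\eta$-orthogonal complements of the smooth fibers define parallel transport.
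Let $p$ be a non-degenerate critical point, and take an embedded path which starts radially at $\pi(p)$ and meets no further critical value.
The points which are transported into $p$ form a Lagrangian disc, the \emph{thimble}.
The usual proof \cite[Section 1.3]{Sei} needs only tameness.
Indeed, the Poisson bracket of $\mathrm{Re}\,\pi$ and $\mathrm{Im}\,\pi$ is bounded below in absolute value by a positive multiple of $|\der\pi|^2$.
So $p$ is a hyperbolic zero of the Hamiltonian vector field of $\mathrm{Im}\,\pi$, and for a real path the thimble is locally its stable or unstable manifold.
The path parameter has a non-degenerate extremum at the center of the thimble.

Secondly, we have Thurston's argument \cite{Thu}.
Let $\zeta$ be an exact $2$-form which vanishes on the fibers and is supported over a compact set $K$ of regular values.
Let $\sigma\ge0$ be a $2$-form on $\PP^1$ which is positive on $K$.
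Then $\eta+\zeta+c\,\pi^*\sigma$ is tame for large $c$.
We call such a change of $\eta$ a \emph{modification}.
It does not affect the area of any homology class orthogonal to the fiber.

Thirdly, let $S=S_n$.
Over a small disc $D_\delta=\{|z|<\delta\}$ the surface is a Tate curve, with smooth fibers $\C^\times/q(z)^\Z$.
The unit circle in $\C^\times$ acts holomorphically on $\pi^{-1}(D_\delta)$.
The action preserves the fibers, it is free away from the nodes of $I_n$, and its orbits have class $\alpha$.
If $\eta$ is invariant, there is a circle-valued moment map
$$
\mu:\pi^{-1}(D_\delta)\to\R/a\Z,
$$
where $a$ is the area of a fiber.
In each fiber the level sets of $\mu$ are the orbits.
We call the values of $\mu$ \emph{heights}, and we call a height \emph{regular} if it is not the height of a node.
Parallel transport preserves $\mu$, so the vanishing cycle of a node is the orbit at the height of that node.
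For a regular height $h$, the level set $N_h:=\mu^{-1}(h)$ is a principal circle bundle over the whole disc $D_\delta$, and
\begin{equation}\label{eq:reduced}
\eta|_{N_h}=\pi^*\sigma_h
\end{equation}
for a $2$-form $\sigma_h$ on $D_\delta$.
This form is positive, because $N_h$ is tangent to the horizontal planes and $\eta$ is positive on them.

\subsection{A Lagrangian disc in $S_n$}
We want a Lagrangian disc whose boundary is an orbit of the circle action.
The fiber $I_1$ does not supply it, so we take it from inside the fiber $F_n^*$.

\begin{Lem}\label{Splitting}
Let $\eta$ be a tame form on $S_n$, and let $D$ be a small closed disc around $\infty$.
There are a complex structure $J'$ on $\pi_n^{-1}(D)$, tamed by $\eta$, and a $J'$-holomorphic elliptic fibration $\pi':\pi_n^{-1}(D)\to D$ which equals $\pi_n$ near the boundary, with the following property.
Every primitive homology class of a boundary fiber is, up to sign, the vanishing class of a nodal fiber of $\pi'$ along some embedded path.
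\end{Lem}

\begin{proof}
In a coordinate $u$ on $D$, the Weierstrass equation is $y^2=x^3+f(u)x+g(u)$, where $u^2$ divides $f$ and $u^3$ divides $g$.
We perturb $(f,g)$ three times, each time by much less than before.
Adding generic multiples of $u^2$ and $u^3$ makes the central fiber of type $I_0^*$.
Let $D'\subset D$ be a disc containing no other singular fiber.
Adding small multiples of $u$ to $f$ and $g$ then creates a fiber of type $II$ over $D'$.
A final generic perturbation makes all singular fibers nodal.
There are now six nodal fibers over $D'$, with total monodromy $-1$.
The two which come from the fiber $II$ have vanishing cycles meeting once, so the six monodromies generate $\SL(2,\Z)$.

By simultaneous resolution \cite{Art}, the new surface is a small deformation of $\pi_n^{-1}(D)$.
We identify the two by a diffeomorphism which respects the fibrations near the boundary.
Tameness is an open condition,	so $\eta$ tames the new complex structure $J'$.

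Let $(g_1,\dots,g_6)$ be the monodromies along a distinguished system of paths in $D'$.
The following argument is from \cite{Aur}.
Since $g_1\cdots g_6$ is central, Hurwitz moves take this tuple to $(g_2,\dots,g_6,g_1)$, and from there to $(g_1,g_1^{-1}g_2g_1,\dots,g_1^{-1}g_6g_1)$.
So the Hurwitz orbit is closed under simultaneous conjugation by each $g_i$, and hence by $\SL(2,\Z)$.
This group acts transitively on primitive vectors, and the assertion follows.
\end{proof}

\begin{Prop}\label{Disc}
There are a number $0<\delta<1$, a tame form $\eta$ on $S_n$, and an embedded Lagrangian disc $\Delta\subset S_n$ such that:
\begin{enumerate}
\item the class $[\eta]$ is K\"ahler, and $\eta$ is circle invariant over $D_\delta$;
\item the part of $\Delta$ over $D_\delta$ is the cylinder $N_h\cap\pi_n^{-1}((-\delta,0])$ for a regular height $h$, and $\partial\Delta$ lies over $0$.
\end{enumerate}
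\end{Prop}

\begin{proof}
Start from a K\"ahler form $\eta$ in a class so general that $\eta(R)\neq0$ for all non-zero $R\in H_2(S_n,\Z)$.
Over a neighborhood of $0$, its average under the circle action is a K\"ahler form $\eta+\der\lambda$.
If $\chi(|z|)$ is a cut-off function equal to $1$ near $0$, then
$$
\eta+\der(\chi\lambda)=(1-\chi)\eta+\chi\cdot(\eta+\der\lambda)+\der\chi\wedge\lambda .
$$
The last term vanishes on the fibers and is supported over an annulus of regular values.
As in Thurston's argument, adding a form pulled back from the base gives a tame form.
We call it $\eta$ again.
It is invariant over some disc $D_{2\delta}$.

Now apply Lemma \ref{Splitting}, and extend $\pi'$ by $\pi_n$.
We obtain an embedded path from a critical value of $\pi'$ to $0$, whose vanishing class is $\pm\alpha$ and whose part in $D_{2\delta}$ is the interval $(-2\delta,0]$.
Over this interval the vanishing cycle is a simple closed curve in the class of the orbits.
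On a symplectic torus, such a curve is Hamiltonian isotopic to an orbit.

We insert this isotopy into the parallel transport over $(-2\delta,-\delta)$.
Write $z=u+iv$, and trivialize the fibration near this interval, using parallel transport along the interval itself.
Let $H_u$ be a Hamiltonian on the fiber, compactly supported in $u$, and let $\chi(v)$ be a cut-off function.
A modification by $\der(\chi(v)H_u\,\der u)$ changes the parallel transport by the flow of $\pm H_u$.
For a suitable $H_u$, the vanishing cycle over $(-\delta,0)$ is then the orbit at some height $h$.

So far $[\eta]$ has changed only by a non-negative multiple of the fiber class, so it is still K\"ahler.
Suppose that $h$ is the height of a node of $I_n$.
Then our thimble and the thimble of that node form a Lagrangian sphere $R$.
It has $R^2=-2$, it is orthogonal to the fiber, and $\eta(R)=0$.
This contradicts the choice of the initial class.
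Hence $h$ is regular, and we take $\Delta$ to be the closure of the thimble.
\end{proof}

From now on $\pi'$ is forgotten, and we use only the original fibration $\pi_n$.

\subsection{Two families of spheres}
Apply Proposition \ref{Disc} to $S_n$ and to $S_m$, with a common $\delta$.
We use the subscripts $1$ and $2$ for the resulting data $\eta_i,\mu_i,h_i,\Delta_i$, and we put $N_i:=\mu_i^{-1}(h_i)$.
The classes for $S_m$ which correspond to $\alpha,\alpha'$ are denoted by $\beta,\beta'$.
The smooth locus $Y^\circ\subset Y$ is a complex submanifold of $S_n\times S_m$, so the restriction $\eta$ of $\eta_1+\eta_2$ is a tame form on it.

Fix $0<r<\delta/10$ and $t=r^2$.
We divide the base into two discs and an annulus:
$$
P_1=\{|z|\ge2r\},\qquad A=\{r/2\le|z|\le2r\},\qquad P_2=\{|z|\le r/2\}.
$$
The circle action of $S_m$ is defined over $P_1\cup A$, and that of $S_n$ over $A\cup P_2$.
The fiber $I_1$ of $S_n$ lies over $z=1\in P_1$, and that of $S_m$ over $z=t\in P_2$.

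For $j\in\Z$, let $\gamma_j$ be an embedded arc from $1$ to $t$ which follows the positive real axis in $P_1$ and $P_2$, and winds $j$ times around $A$.
There is a thimble in $S_n$ over $\gamma_j$, and a thimble in $S_m$ over the reversed arc.
Let $V_j\subset Y^\circ$ be their fiber product, as in \cite{STY}.
In Morse coordinates $p_1,p_2$ on the two thimbles it is given by $|p_1|^2+|p_2|^2=1$.
So $V_j$ is a Lagrangian $3$-sphere.

If $c\subset A$ is an embedded curve, the part of $N_1\times_AN_2$ over $c$ is Lagrangian by \eqref{eq:reduced}.
For the circle $c=\{|z|=r\}$ this is a $3$-torus, which we denote by $T$.

\begin{Prop}\label{NewSpheres}
There are oriented Lagrangian $3$-spheres $L_k\subset Y^\circ$, $k\in\Z$, with
$$
[L_k]=[L_0]+k[T].
$$
The part of $L_k$ over $P_1$ lies in $\{\mu_2=h_2\}$, and its part over $P_2$ lies in $\{\mu_1=h_1\}$.
The part of $L_0$ over $A$ is the restriction of $N_1\times_AN_2$ to $[-2r,-r/2]$.
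\end{Prop}

\begin{proof}
Put $Q:=\pi_n^{-1}(P_1)\subset S_n$, and consider
$$
Q\times_{P_1}N_2\longrightarrow Q .
$$
Since $N_2$ contains no critical point of $\pi_m$, the total space lies in $Y^\circ$, and the map is a principal circle bundle.
This is true also over the fiber $F_n^*$.
By \eqref{eq:reduced}, the restriction of $\eta$ to the total space is the pullback of the form
$$
\eta_1+\pi_n^*\sigma
$$
on $Q$, where $\sigma=\sigma_{h_2}$ is an area form on $P_1$.

The disc $\Delta_1\cap Q$ need not be Lagrangian for this form, so we correct it.
Choose a $2$-form $\sigma'\ge0$ on $P_1$ which is supported in $\{2r\le|z|<\delta\}$, equals $\sigma$ near $\partial P_1$, and has the same integral as $\sigma$.
Over the support of $\sigma'$ the disc projects to an arc.
Hence it is Lagrangian for $\eta_1+\pi_n^*\sigma'$.
The forms
$$
\eta_1+\pi_n^*\big((1-s)\sigma'+s\sigma\big),\qquad 0\le s\le1,
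$$
are tame, and $\sigma-\sigma'$ has a primitive supported in the interior of $P_1$.
By Moser's theorem there is an isotopy of $Q$, constant near $\partial Q$, which takes $\Delta_1\cap Q$ to a disc $\Delta_1'$ that is Lagrangian for $\eta_1+\pi_n^*\sigma$.

The preimage $H_1:=\Delta_1'\times_{P_1}N_2$ is a Lagrangian solid torus in $Y^\circ$.
Near its boundary it coincides with $N_1\times_{\PP^1} N_2$ over the negative real axis.
A section of $N_2\to P_1$ lifts $\Delta_1'$ to a meridian disc of $H_1$.
As $\partial\Delta_1'$ lies over the single point $-2r$, the meridian has class $\alpha$.

Exchanging the two surfaces, we get a Lagrangian solid torus $H_2$ over $P_2$ with meridian $\beta$.
Let $c_k\subset A$ be an embedded arc from $-2r$ to $-r/2$ which is real near its ends and winds $k$ times, and take $c_0$ to be the real interval.
We define $L_k$ as the union of $H_1$, $H_2$ and the part of $N_1\times_AN_2$ over $c_k$.
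It is a smooth closed embedded Lagrangian.
It has a Heegaard splitting of genus one whose meridians $\alpha,\beta$ form a basis of the homology of the splitting torus, so it is a $3$-sphere.
Finally, $c_k-c_0$ is homologous in $A$ to $k$ times the core circle, which gives the formula for $[L_k]$.
\end{proof}

\begin{Prop}\label{Intersections}
We have $\langle L_0,T\rangle=0$.
With suitable orientations,
$$
\langle V_0,T\rangle=\langle V_1,T\rangle=1,\qquad
\langle V_1,L_0\rangle-\langle V_0,L_0\rangle=\pm1 .
$$
\end{Prop}

\begin{proof}
Changing the first height of $T$ slightly displaces it from $L_0$.
This proves the first assertion.

Orient all $V_j$ using the direction of $\gamma_j$ and fixed orientations of the two vanishing cycles near $z=1$ and $z=t$.
The monodromies around $A$ are powers of the transvections in $\alpha$ and $\beta$.
So, over any point of $\gamma_j\cap A$, the fiber of $V_j$ is a product of two circles with classes in $\alpha'+\Z\alpha$ and $\beta'+\Z\beta$.
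By \eqref{eq:one}, its intersection number with a fiber of $N_1\times_AN_2$ is a sign, which depends neither on $j$ nor on the point.
The arc $\gamma_j$ crosses the core circle once algebraically, so we may orient $T$ to have $\langle V_j,T\rangle=1$ for all $j$.
In the same way, the contribution of $A$ to $\langle V_j,L_0\rangle$ is $\pm\gamma_j\cdot c_0=\pm j$.

The spheres $V_j$ and $L_0$ are disjoint over $\partial A$.
It remains to show that the contributions of $P_1$ and $P_2$ do not depend on $j$.
Over $P_1$, the sphere $V_j$ is a fiber product $\Theta\times_IB_j$ over $I=[2r,1]$.
Here $\Theta\subset S_n$ is a thimble which does not depend on $j$, and $B_j\subset S_m$ is a family of circles with class in $\beta'+\Z\beta$.
The fibration $\pi_m$ is smooth over $I$.
By \eqref{eq:one} we can isotope $B_j$ fiberwise until it meets $N_2$ transversely in a single section, and the sign of the intersection does not depend on $j$.
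This isotopy creates no intersection with $L_0$ over $\partial P_1$.
The intersection of $\Theta\times_IB_j$ with $H_1=\Delta_1'\times_{P_1}N_2$ is thereby identified with that of $\Theta$ and $\Delta_1'$ in $Q$, up to a fixed sign.
So it does not depend on $j$.
The same argument applies to $P_2$.
\end{proof}

\subsection{The group generated by the Dehn twists}
For $u\in\Lambda$ put $\tau_u(x):=x+\langle x,u\rangle u$.
By the Picard--Lefschetz formula, the Dehn twist along a Lagrangian sphere of class $u$ acts on $\Lambda$ as $\tau_u^{\pm1}$.

\begin{Lem}\label{Generation}
Let $\Lambda$ be a lattice of rank four with an integral alternating form.
Suppose that $v_1,v_2,f_1,f_2\in\Lambda$ satisfy $\langle v_i,f_j\rangle=\delta_{ij}$ and $\langle f_1,f_2\rangle=0$.
Then they form a basis, and the group $G$ generated by the transvections in
$$
v_1,\quad v_2,\quad f_1,\quad f_2,\quad f_1+2f_2
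$$
contains $\Sp(\Lambda)[2]$.
\end{Lem}

\begin{proof}
The Gram matrix of the four vectors has determinant $1$, so they form a basis.
For orthogonal vectors $u,v$ put $E_{u,v}(x):=x+\langle x,u\rangle v+\langle x,v\rangle u$.
Then
$$
\tau_{u+kv}=\tau_u\,\tau_v^{k^2}E_{u,v}^k,
$$
and the three factors commute.
Taking $u=f_1$, $v=f_2$ and $k=2$ shows that $E_{f_1,f_2}^2\in G$.
This element sends $v_2$ to $v_2+2f_1$.
After conjugating $\tau_{v_2}$ by a power of it, we may assume that $\kappa:=\langle v_1,v_2\rangle$ is $0$ or $1$.

Put $e_1:=v_1$ and $e_2:=v_2-\kappa f_1$, so that $e_1,f_1,e_2,f_2$ is a symplectic basis.
The transvections in $e_1$ and $f_1$ generate the group $G_1\cong\SL(2,\Z)$ of the plane which they span.
We claim that $G$ contains $\tau_{e_2}^2$ and $E_{f_1,e_2}^2$.
If $\kappa=0$, then $G$ also contains $\SL(2,\Z)$ of the second plane, and we conjugate $E_{f_1,f_2}^2$ by it.
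If $\kappa=1$, then conjugating $\tau_{e_2+f_1}$ by $-1\in G_1$ gives $\tau_{e_2-f_1}\in G$.
The product and the quotient of these two transvections are $\tau_{e_2}^2\tau_{f_1}^2$ and $E_{f_1,e_2}^2$.
This proves the claim.

Conjugating by $G_1$, we see that $G$ contains $E_{u,v}^2$ for all $u\in\{e_1,f_1\}$ and $v\in\{e_2,f_2\}$.
It contains the squares of the transvections in the four basis vectors.
It also contains $-1$ on each of the two planes, the second being $(\tau_{f_2}\tau_{e_2}^2)^2$.
These are the classical generators of $\Sp(\Lambda)[2]$ \cite[Chapter II, Appendix to \S5]{Mum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
We regard $Y^\circ$ as an open subset of $X$.
By Proposition \ref{NewSpheres}, every class $\pm[L_0]+k[T]$ is represented by one of the spheres $L_l$ with some orientation.
By Proposition \ref{Intersections}, one such class $f_2$ satisfies
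$$
\langle V_0,f_2\rangle=0,\qquad\langle V_1,f_2\rangle=1 .
$$
Put $f_1:=[T]-f_2$, $v_1:=[V_0]$ and $v_2:=[V_1]$.
These four classes satisfy the hypothesis of Lemma \ref{Generation}.
Since $f_1+2f_2=f_2+[T]$, all five classes in that lemma are represented by Lagrangian spheres in $(Y^\circ,\eta)$.

We now pass to a K\"ahler form.
The form $\rho^*\eta$ is smooth and closed on $X$, being pulled back from $S_n\times S_m$.
It satisfies $\rho^*\eta(v,Jv)\ge0$, and its class is nef.
Let $\omega'$ be a K\"ahler form on $X$ whose class is relatively ample on the family of Proposition \ref{Resolution}.
For $\varepsilon>0$ the form
$$
\omega_\varepsilon:=\rho^*\eta+\varepsilon\omega'
$$
is tame, and its class is K\"ahler.
On a tubular neighborhood of each of the five spheres $\omega'$ is exact, because $H^2(S^3)=0$.
By Moser's argument, for small $\varepsilon$ the spheres can be isotoped to be Lagrangian for $\omega_\varepsilon$.

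If $\omega$ is any K\"ahler form in the class $[\omega_\varepsilon]$, the segment from $\omega_\varepsilon$ to $\omega$ consists of cohomologous tame forms.
So the two forms are isotopic, and $(X,\omega)$ contains Lagrangian spheres in the same five classes.
The spheres persist under small changes of $\omega$, so the same holds for all nearby K\"ahler classes.
Lemma \ref{Generation} now gives $\Sp(\Lambda)[2]\subset G(X,\omega)$.

Choose loops generating $\pi_1(\C\setminus\{0,1\},t)$.
The monodromy on $H^2(X,\R)$ is trivial.
On each fiber over these loops, $[\omega_\varepsilon]$ is the sum of a nef class and an ample class, so it is K\"ahler.
By compactness, so are all sufficiently close classes.
Moser's theorem therefore gives $\Gamma_{n,m}\subset G(X,\omega)$.
The last assertion follows from Proposition \ref{Thin}.
\end{proof}

The group $\Sp(\Lambda)[2]$ acts transitively on the primitive vectors in a given non-zero residue class modulo $2$.
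We thus obtain the following.

\begin{Cor}
Let $(X,\omega)$ be as in Theorem \ref{MainTheorem}.
Every primitive element of $\Lambda$ which is congruent to $[V_0]$ modulo $2$ is the class of an embedded Lagrangian sphere.
In particular, the classes of Lagrangian spheres have positive lower density in $\Lambda$.
\end{Cor}


\section{Further questions}\label{Discussion}

Theorem \ref{MainTheorem} shows that the index of $G(X,\omega)$ in $\Sp(4,\Z)$ divides $|\Sp(4,\Z/2)|=720$.
To determine the group it remains to find its image modulo $2$.
We do not know this image, nor whether it depends on the K\"ahler class.

Our construction needs two circle actions whose domains together cover the threefold.
We do not have such a structure on the mirror quintic, or on the mirrors of $\PP(1^4,4)[8]$ and $\PP(1^4,4,6)[2,12]$.
For the mirror quintic, the tropical Lagrangians of \cite{MR} are natural substitutes for the spheres $L_k$.
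We expect $G(X,\omega)$ to be arithmetic in that case too, but we have not proved it.

\end{document}
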